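# Reconstruction from distance queries: a tight bound for random regular graphs, and exponent 6/5 in the worst case

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed $d\ge3$, we show that $\Theta(n\log n)$ distance queries are necessary and sufficient to reconstruct a random $d$-regular graph. The upper bound improves the main theorem of Mathieu and Zhou. The lower bound holds for all adaptive randomized algorithms. We also reconstruct every connected bounded-degree graph of diameter $D$ with $n^{1+o(1)}\min\{D,n^{1/5}\}$ expected queries. This is almost linear on every expander, and it improves the best worst-case bound from $n^{4/3+o(1)}$ to $n^{6/5+o(1)}$.

## 1. Introduction

A connected unweighted graph $G=(V,E)$ on $n$ known vertices is hidden. A query $(u,v)$ returns the distance $\delta(u,v)$, and the goal is to find $E$. We write $B(v,r)$ for the ball of radius $r$ about $v$. Logarithms are natural unless a base is shown, $n$ is sufficiently large, and "whp" means with probability $1-o(1)$.

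### Previous results

**Random regular graphs.** Say that $u$ *distinguishes* $v$ and $w$ if $|\delta(u,v)-\delta(u,w)|\ge2$. The algorithm SIMPLE of Mathieu and Zhou [MZ] picks $s$ independent uniform landmarks and queries them against all vertices. It then queries the set $\hat E\supseteq E$ of pairs that no landmark distinguishes. It is always correct and uses $ns+|\hat E|$ queries.

The main theorem of [MZ] is that SIMPLE uses $O(n\log^2n)$ expected queries on a random regular graph of fixed degree. A remark there improves this to $O(n\log n(\log\log n)^{2+\varepsilon})$. The same bounds, divided by $n$, hold for the metric dimension.

To my knowledge these are the best previous upper bounds, and the best previous lower bound is $\Omega(n\log n/\log\log n)$, from the counting argument of Kannan, Mathieu and Zhou [KMZ]. Bastide and Groenland [BaG] prove an $\Omega(n\log n)$ lower bound for trees, which does not apply to random regular graphs.

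**All bounded-degree graphs.** SIMPLE uses $\tilde O(n^{5/3})$ queries [MZ], and the algorithm of [KMZ] uses $\tilde O(n^{3/2})$. The best previous bound is $n^{4/3+o(1)}$, due to Buraczewski and Gawrychowski [BuG].

### New results

A set of landmarks is *resolving* if the distances to it identify every vertex. The *metric dimension* is the least size of a resolving set. In the *sequential* metric dimension, the landmarks may be chosen adaptively.

**Theorem 1.** Fix $d\ge3$, and let $G$ be a uniformly random connected $d$-regular graph on $n$ vertices, with $dn$ even. There are constants $c,C>0$, depending only on $d$, such that the following hold.

- **(a)** With $s=\lceil C\log n\rceil$, SIMPLE satisfies $\mathbb E|\hat E\setminus E|=o(1)$. It therefore uses $O(n\log n)$ expected queries.
- **(b)** Every adaptive randomized algorithm making at most $cn\log n$ queries outputs $G$ with probability $o(1)$. This holds even if it is given the isomorphism class of $G$.
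- **(c)** Whp, the metric dimension and the sequential metric dimension of $G$ are $\Theta(\log n)$.

It follows that $\Theta(\log n)$ queries to an all-distances oracle are necessary and sufficient to reconstruct $G$ whp.

**Theorem 2.** Let $\Delta\ge3$ be known, with $\log\Delta=o(\sqrt{\log n})$. There is an always-correct randomized algorithm that reconstructs every connected graph of maximum degree at most $\Delta$ and diameter $D$ with
$$n\cdot\min\{D,n^{1/5}\}\cdot(\Delta\log n)^{O(\sqrt{\log n})}\ \le\ n^{6/5+o(1)}$$
expected queries. It need not know $D$.

Whether $\tilde O(n)$ queries suffice for all bounded-degree graphs, as asked in [KMZ], remains open.

Sections 2 and 3 prove Theorem 1. Section 4 proves Theorem 2 and can be read independently.

## 2. Random regular graphs: the upper bound

Put $b=d-1$. We use the configuration model, in which each vertex has $d$ half-edges and these are paired uniformly at random. The result is simple and connected with probability bounded away from zero, and conditioned on this it is distributed as $G$ (see [W]). Failure probabilities therefore transfer to $G$ up to a constant factor.

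### 2.1 Breadth-first exploration

Fix a set $A$ of $a$ vertices, where $1\le a\le\log n$. *Level* $r$ consists of the vertices at distance $r$ from $A$. In round $r=0,1,\dots$, we pair the unpaired half-edges of level $r$ one at a time, in a fixed order. Let $h_r$ be their number at the start of the round. Then
$$h_r\le N_r:=dab^r.$$

A pairing is a *collision* if the partner belongs to a vertex that has already been discovered. Otherwise it discovers a *child*. Let $c_r$ be the number of collisions in round $r$.

At most $3N_r$ vertices are discovered by the end of round $r$. Undiscovered vertices have all their half-edges free, so each pairing in this round is a collision with conditional probability at most $3N_r/n$. Hence
$$\Pr(c_r\ge k)\le\Big(\frac{3eN_r^2}{kn}\Big)^k,$$
which is at most $2^{-k}$ when $k\ge20N_r^2/n$. By a union bound, with probability $1-o(n^{-2})$ we have $c_r\le\log^3n+20N_r^2/n$ for all $A$ and all $r$.

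Let $r_0\ge1$ be the least index with $N_{r_0}\ge\log^4n$. On the preceding event, summing geometric series gives
$$\sum_{j=r_0}^{r}\frac{c_j}{N_j}\le\frac2{\log n}+\frac{40N_r}{n}\qquad(r\ge r_0).\tag{1}$$

Rounds $0,\dots,r_0$ contain at most $2N_{r_0}$ pairings. So, for each fixed $A$,
$$\Pr(c_0+\dots+c_{r_0}\ge k)\le(6N_{r_0}^2/n)^k\le n^{-0.99k}.\tag{2}$$

### 2.2 Linearly many distinguishers

Mathieu and Zhou find $\Omega(n/\log n)$ distinguishers for each nonadjacent pair. We count their "interesting vertices", called clean below, more accurately.

**Lemma 3.** Put $\gamma=1/(2400d^5)$, and fix $v\ne w$. With probability $1-o(n^{-2})$, either $v$ and $w$ are adjacent or at least $\gamma n$ vertices distinguish them.

*Proof.* Explore from $A=\{v,w\}$. By (2), we may assume that (1) holds and that rounds $0,\dots,r_0$ contain at most two collisions. Suppose that $v$ and $w$ are nonadjacent.

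Call a vertex of level $r\ge1$ *clean* if no collision edge is incident with it or with any of its ancestors of level at least 1.

Every clean vertex distinguishes $v$ and $w$. Indeed, let its ancestral path be $x_0,\dots,x_r$, with $x_0=v$, say. We show by induction that $\delta(w,x_i)\ge i+2$. This holds for $i=0$. For $i\ge1$, the neighbours of $x_i$ are $x_{i-1}$ and its children at level $i+1$. All of them are at distance at least $i+1$ from $w$, which proves the claim. On the other hand, $\delta(v,x_r)=r$.

Let $y_r$ count the clean vertices of level $r$. The $2d\ge6$ initial half-edges define $2d$ branches of the exploration, and each collision touches at most two branches. Some branch is therefore untouched through round $r_0$, so
$$y_{r_0}\ge b^{r_0-1}=N_{r_0}/(2db).$$

A clean vertex has $b$ children, and each child is clean unless it is incident with a collision. Thus $y_{r+1}\ge by_r-c_r-2c_{r+1}$. Dividing by $N_{r+1}$, summing, and using (1), we get
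$$\frac{y_r}{N_r}\ge\frac1{2db}-\frac6{\log n}-\frac{120N_r}{n}.$$
For the largest $r$ with $N_r\le n/(480db)$, this gives $y_r\ge N_r/(5db)\ge\gamma n$. ∎

**Proof of Theorem 1(a).** Take $C=3/\gamma$. By Lemma 3, each pair belongs to $\hat E\setminus E$ with probability at most $o(n^{-2})+(1-\gamma)^s=o(n^{-2})$. Sum over all pairs. ∎

**Upper bounds in Theorem 1(c).** We argue as in [MZ]. Whp $\hat E=E$. In that case, two vertices with the same distances to all landmarks are adjacent and have $d-1$ common neighbours. The exploration from such a pair has $d\ge3$ collisions in round 0. By (2), whp there is no such pair, so the landmarks form a resolving set. ∎

## 3. Random regular graphs: the lower bound

A query has $\Theta(\log n)$ possible answers, so direct counting loses a factor of $\log\log n$. We remove this loss by first studying a single unknown vertex in a known graph.

A *search strategy* adaptively chooses landmarks $u_1,u_2,\dots$ and learns their distances to an unknown target $x$. The strategy may depend on the entire graph.

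**Proposition 4.** There is $\varepsilon=\varepsilon(d)\in(0,1)$ such that, with $t=\lfloor\varepsilon\log n\rfloor$, the following holds whp. Every deterministic search strategy making at most $t$ queries produces at most $n^{0.98}$ different answer sequences as $x$ ranges over $V$.

Put
$$L=\lfloor\log_bn\rfloor,\qquad R=\lfloor0.9L\rfloor,\qquad\rho=\lceil0.11L\rceil.$$
Call a vertex set *large* if it has at least $n^{0.95}$ elements.

A nonbacktracking walk from a given vertex is specified by its *port sequence*: one of $d$ half-edges at the first step, and one of $b$ at each later step. There are at most $3b^r$ such sequences of length at most $r$. In particular $|B(v,r)|\le3b^r$, and balls of radius $R$ have at most $3n^{0.9}$ vertices.

### 3.1 Three properties of the random graph

The first property is a set version of the diameter bound of Bollobás and Fernandez de la Vega [BF].

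**Lemma 5.** Whp, all sets $A,X$ with $1\le|A|=|X|=a\le\log n$ satisfy
$$\delta(A,X)\le\log_b(50n\log n/a)+2.$$
In particular, the diameter is at most $R+\rho$.

*Proof.* By (2) and a union bound, whp every set of size $a\le\log n$ has at most $1.1a$ collisions in rounds $0,\dots,r_0$. We always have $h_{r+1}\ge b(h_r-2c_r)$. Together with (1), this shows that whp, for all such sets and all $r$ with $N_r\le n^{2/3}$,
$$\frac{h_r}{N_r}\ge1-\frac{2.2}{d}-o(1)\ge\frac15.\tag{3}$$

Fix $A$ and $X$. Choose $r,r'$ with $|r-r'|\le1$ and $r+r'=\lceil\log_b(50n\log n/a)\rceil$. Then $N_r,N_{r'}\le n^{2/3}$. Expose the first $r$ rounds from $A$ and the first $r'$ rounds from $X$. If the two discovered sets meet, then $\delta(A,X)\le r+r'$.

Otherwise, suppose that their numbers $h,h'$ of free half-edges satisfy (3). The conditional probability that no pair joins the two sets is at most
$$\Big(1-\frac{h'}{dn}\Big)^{h/2}\le\exp\Big(-\frac{da^2b^{r+r'}}{50n}\Big)\le n^{-3a}.$$
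Sum over $a$ and the at most $n^{2a}$ choices of $(A,X)$. ∎

**Lemma 6.** Whp the following holds for all $m\le\log n$, all vertices $z_1,\dots,z_m$, and all integers $\ell_1,\dots,\ell_m\in[R,L]$ with $\sum_j(L-\ell_j)\ge10\log n$. The set of vertices $x$ for which there are **distinct** $y_1,\dots,y_m$ with
$$\delta(x,z_j)=\ell_j,\qquad\delta(x,y_j)=R,\qquad\delta(y_j,z_j)=\ell_j-R\qquad(1\le j\le m)$$
is not large.

*Proof.* Fix the $z_j$ and $\ell_j$. For each $j$, expose all pairs at vertices at distance less than $\ell_j-R$ from $z_j$. This exposes $o(n)$ pairs and determines the balls $B_j=B(z_j,\ell_j-R)$. Both ends of every exposed edge lie in $\bigcup_jB_j$.

For a vertex $x$ as in the statement, let $T_x$ be the union of the paths to $y_1,\dots,y_m$ in a breadth-first tree rooted at $x$. Vertices at distance less than $R$ from $x$ lie in no $B_j$. Hence no edge of $T_x$ has been exposed.

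Suppose that the set of such $x$ is large. We can then greedily choose $x_1,\dots,x_m$ in it, each at distance more than $R$ from all the earlier trees, because this excludes at most $3m(mR+1)n^{0.9}$ vertices. The trees $T_{x_1},\dots,T_{x_m}$ are vertex-disjoint.

We bound the conditional probability that such a family of trees exists. Describe each tree by its root and $m$ distinct port sequences of length $R$. There are at most $n(db^{R-1})^m$ descriptions per tree.

Given the descriptions, reveal the specified edges from the roots outward, following common prefixes only once. Declare failure if a required half-edge is already paired. Each of the $m^2$ leaf edges is then a fresh pairing. The $j$-th leaf of each tree must land in $B_j$, which has conditional probability at most $2|B_j|/n\le6b^{\ell_j-R}/n$.

Since $6d/b\le9$ and $b^L\le n$, the probability that the family exists is at most
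$$\Big(n\,9^m\,b^{-\sum_j(L-\ell_j)}\Big)^m\le\big(n^{1+\log9-10\log2}\big)^m\le n^{-3m}.$$
Sum over $m$ and the at most $n^{2m}$ choices of the $z_j$ and $\ell_j$. ∎

An *ear* of a subgraph $J$ is a path of length between 1 and $2\rho$ whose two ends lie in $J$, and whose edges and internal vertices do not. If $J$ has no ear, then it contains every path of length at most $2\rho$ between its vertices.

**Lemma 7.** Whp, no subgraph can be built from the empty graph by at most $t$ additions of a vertex and $2t$ additions of an ear, in any order.

*Proof.* There are at most $2^{3t+1}$ orders of operations and at most $n^t$ choices of the added vertices. The current subgraph always has at most $\nu=t+4t\rho=O(\log^2n)$ vertices.

Describe an ear by the index of its first vertex in the current subgraph and by its port sequence. This gives at most $3\nu b^{2\rho}$ choices. Reveal only the pairs that the description uses. The last edge of each ear is a fresh pairing that must land in the current subgraph, which has conditional probability at most $2\nu/n$.

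Each ear thus contributes a factor of at most $6\nu^2b^{2\rho}/n\le n^{-3/4}$. The total is at most $2^{3t+1}n^{t}n^{-3t/2}=o(1)$. ∎

### 3.2 Proof of Proposition 4

Fix a simple connected $d$-regular graph satisfying Lemmas 5–7, and fix a search strategy. We may assume that it makes exactly $t$ queries. We simulate it by a process that asks more informative questions, but whose answers are easier to count.

For each target $x$, fix a breadth-first tree rooted at $x$. Parents refer to this tree. Let $y_x(u)$ be the first vertex of $B(x,R)$ on the tree path from $u$ to $x$.

**The process.** We maintain a subgraph, initially empty, and a list of *trails*. Each trail is an initial segment of the tree path from some landmark to $x$. Round $i$ proceeds as follows, with all choices made by fixed rules.

1. Let $u_i$ be the strategy's next landmark. Add it to the subgraph if it is absent, and then add ears until none remains. Call the result $J_i$.
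2. Ask: "Is $y_x(u_i)$ different from $y_x(u_j)$ for all $j<i$, and if so, what is $\delta(u_i,x)$?" If it is different, call $u_i$ a *leader* and start a trail consisting of $u_i$ alone.
3. While some trail has no edge, or has its last edge in $J_i$, ask for the parent of its last vertex and append that parent.

A *node* is a sequence of answers to these questions. It is *large* if the set of targets consistent with it is large. We stop as soon as we reach a node that is not large. Each node has $O(\log n)$ children.

At any node, the distance from each trail vertex to $x$ is known. At a large node these distances exceed $R$, because a ball of radius $R$ is not large. So at a large node $y_x$ is constant along each trail, and it differs between trails. In particular, the trails are vertex-disjoint.

**The process determines the strategy's answers.** Suppose that round $i$ ends at a large node. We claim that
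$$\delta(u_i,x)=\min_{z\text{ on a trail}}\big(\delta(u_i,z)+\delta(z,x)\big).\tag{4}$$
The right side is known, so (4) also shows that the next landmark is well defined.

The triangle inequality gives "$\le$", and equality is clear if $u_i$ is a leader. Otherwise $y_x(u_i)=y_x(u_j)$ for some earlier leader $u_j$. Let $z$ be the first common vertex of their tree paths. The tree path from $u_j$ through $z$ to $u_i$ has length at most $2\rho$, so it lies in $J_i$. By step 3, the trail of $u_j$ contains $z$. This $z$ gives equality in (4).

**Bounds at a large node.** Let $a_j$ be the distance from leader $u_j$ to $x$. Let $\ell_j$ be the distance from the last vertex of its trail to $x$. Applying Lemma 6 to the last vertices with $\ell_j\le L$ gives
$$\sum_j(L-\ell_j)^+\le10\log n.$$

Suppose that $a\ge1$ leaders have $a_j\ge L+k$. Apply Lemma 5 to these leaders and any $a$ consistent targets. This gives $a\le50b^{3-k}\log n$. Summing over $k\ge1$, we obtain
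$$\sum_j(a_j-L)^+\le50b^3\log n.$$

Put $K=\lceil(10+50b^3)\log n\rceil$. Since $\ell_j\le a_j$, the two bounds imply
$$\sum_j|a_j-L|\le K,\qquad\sum_j(a_j-\ell_j)\le K.\tag{5}$$
The second sum is the number of parent questions asked so far.

**Few parent answers need to be recorded.** Consider a parent question at a vertex $z$ in round $i$. Call it *exceptional* if one of the following holds:

- (i) it is the first question of its trail;
- (ii) $z$ has degree at least 3 in $J_i$;
- (iii) it is not of type (i), and the edge from $z$ to its parent is not in $J_i$.

For any other parent question, the trail entered $z$ along an edge of $J_i$, and the answer is the unique other neighbour of $z$ in $J_i$.

On the way to a large node there are at most $10t$ exceptional questions. To see this, recall from Lemma 7 that fewer than $2t$ ears are added.

- There are at most $t$ questions of type (i).
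- In type (ii), $z$ is an end of an ear. The trails are disjoint, so each vertex is asked about at most once. This gives at most $4t$ questions.
- In type (iii), the new edge either is still the last edge of its trail or was later added to the subgraph. In the latter case it is the first or last edge of an ear, because $z$ was already in $J_i$. This gives at most $t+4t$ questions.

**Counting.** By replaying the process, we can recover a large node from its depth, the set of rounds with leaders, the values $a_j-L$, and the positions and answers of the exceptional questions among the parent questions. By (5), the number of large nodes is at most
$$(t+K+1)\cdot2^t\cdot2^t\binom{K+t}{t}\cdot\sum_{j\le10t}\binom Kjd^{\,j}\ =\ n^{O_d(\varepsilon\log(1/\varepsilon))+o(1)}.$$
Choose $\varepsilon$ small enough that this is at most $n^{0.01}$.

At most $n^{0.01}\cdot O(\log n)\cdot n^{0.95}\le n^{0.97}$ targets ever reach a node that is not large. Every other target finishes round $t$ at a large node, and that node determines the strategy's answer sequence. So there are at most $n^{0.97}+n^{0.01}\le n^{0.98}$ answer sequences. ∎

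Identifying every target requires $n$ different answer sequences. Proposition 4 therefore completes the proof of Theorem 1(c).

### 3.3 From one target to the whole graph

**Lemma 8.** Suppose that a graph satisfies the conclusion of Proposition 4. Consider a deterministic strategy with targets $(x_1,\dots,x_m)\in V^m$. Each query asks for the distance from a chosen vertex to one target, and each target is queried at most $t$ times. Then the strategy produces at most $n^{0.98m}$ answer sequences.

*Proof.* Let $f(X,j)$ be the maximum number of answer sequences for one target in $X$ and at most $j$ queries, with $f(\emptyset,j)=0$. For every vertex $u$ and every $j\ge1$,
$$\sum_a f\big(\{x\in X:\delta(u,x)=a\},\,j-1\big)\le f(X,j).$$
A strategy on $X_1\times\dots\times X_m$ with budgets $t_1,\dots,t_m$ has at most $\prod_if(X_i,t_i)$ answer sequences. This follows by induction on $\sum_it_i$, applying the displayed inequality to the first query. Finally, $f(V,t)\le n^{0.98}$. ∎

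**Proof of Theorem 1(b).** Generate $G$ from a uniformly random connected $d$-regular graph $H$ and an independent uniform permutation $\pi$ of $V$, so that $\delta_G(u,v)=\delta_H(\pi u,\pi v)$. Reveal $H$ to the algorithm.

Whp $H$ satisfies Proposition 4 and has a resolving set of size $O(\log n)$. Fix such an $H$, and fix the algorithm's random choices. An automorphism is determined by its values on a resolving set, so $|\mathrm{Aut}(H)|\le n^{O(\log n)}$.

Suppose that the algorithm makes at most $nt/4$ queries. In every run, at least $n/2$ vertices take part in at most $t$ queries each. Among these we can greedily find a set $I$ of size $m=\lfloor n/(2t+2)\rfloor$ that contains no queried pair.

There are at most $\binom nm\,n!/m!$ choices for $I$ and the restriction of $\pi$ to $V\setminus I$. Fix one, and regard the images of the vertices of $I$ as $m$ arbitrary targets in $H$. Run the algorithm, aborting if it is about to query a pair inside $I$, or to query a vertex of $I$ for the $(t+1)$-st time. Queries outside $I$ have fixed answers. So by Lemma 8, at most $n^{0.98m}$ transcripts arise.

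Every actual transcript arises in this way for some choice, without aborting. Since $m=\Theta(n/\log n)$, the number of transcripts over all $\pi$ is at most
$$\binom nm\frac{n!}{m!}\,n^{0.98m}\le n!\Big(\frac{e^2n^{1.98}}{m^2}\Big)^m\le n!\,n^{-0.01m}.$$

Each transcript gives one output, which is correct for at most $|\mathrm{Aut}(H)|$ permutations. The success probability given $H$ is therefore at most $n^{O(\log n)-0.01m}=o(1)$. Take $c=\varepsilon/5$. ∎

## 4. All graphs of bounded degree

The notation in this section is independent of Sections 2 and 3. We write $\hat O(\cdot)$ to hide a factor $(\Delta\log n)^{O(\sqrt{\log n})}=n^{o(1)}$.

We recursively split overlapping cells, as in the verification algorithm of [KMZ] and in [BuG]. As in [BuG], the current cells are used to find neighbours, and random sampling is followed by local exploration. The improvement has two sources. First, we reduce a split to finding an approximate local minimum of one Lipschitz function. Second, we speed up these minimizations with a spanning tree and with the edges found in earlier minimizations.

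### 4.1 A spanning tree is cheap

The following divide-and-conquer argument is related to those used to learn directed trees from path queries, such as [WH].

**Lemma 9.** A spanning tree of $G$ can be found with $O(\Delta^3n\log^2n)$ expected queries.

*Proof.* Fix a root $o$ and query all distances from it. Define a partial order by
$$x\preceq y\iff\delta(o,x)+\delta(x,y)=\delta(o,y).$$
A comparison costs one query. If $x\preceq z$, then every vertex $y$ on a shortest $x$–$z$ path satisfies $x\preceq y\preceq z$.

Call a set $U$ *admissible* if it has a least element and if $x\preceq y\preceq z$ with $x,z\in U$ implies $y\in U$. The set $V$ is admissible. For $p\in U$, put $U_p=\{x\in U:p\preceq x\}$.

Let $U$ be admissible, and let $p\in U$ differ from its least element. Then both $U_p$ and $U\setminus U_p$ are admissible. Moreover, $p$ has a neighbour in $U\setminus U_p$, namely its predecessor on a shortest path from the least element. Querying $p$ against $U$ finds both parts and an edge between them. Recursing on the parts produces a spanning tree.

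It remains to make the splits balanced. Suppose $|U|\ge2$, and take a maximal $x\in U$ with $|U_x|>|U|/2$. The set $U_x\setminus\{x\}$ has at least $|U|/3$ elements. It is covered by the sets $U_p$, where $p\in U$ ranges over the neighbours of $x$ with $p\succ x$. So some $p$ satisfies
$$1/(3\Delta)\le|U_p|/|U|\le1/2.$$

Compare every element of $U$ with $O(\Delta^2\log n)$ uniform samples from $U$. By Hoeffding's inequality, with probability at least $1/2$ this estimates every ratio $|U_p|/|U|$ to within $1/(12\Delta)$. Choose a $p$ whose estimate lies in $[1/(4\Delta),7/12]$, and check exactly that its ratio lies in $[1/(6\Delta),2/3]$. Repeat if this fails.

A split costs $O(\Delta^2|U|\log n)$ expected queries, and the recursion has depth $O(\Delta\log n)$. ∎

### 4.2 Cells and good cuts

Set
$$k=\lceil\sqrt{\log n}\rceil,\qquad\eta=\frac{2\log\log n}{k},\qquad r=8k+2,\qquad\alpha=\frac{\Delta^{-r}}{20}.$$
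Then $n^\eta$, $\Delta^r$ and $1/\alpha$ are all $\hat O(1)$, and
$$(1+\eta)^k\ge\log n\ge\log_2(1/\alpha).\tag{6}$$

We maintain a collection of *cells* $(X,Y)$. The sets $X$ partition $V$, with empty parts allowed. In each cell, $Y$ contains $X$ and all neighbours of vertices in $X$. The *size* of the cell is $|Y|$. We start with the single cell $(V,V)$.

If all cells have size at most $s$, then **the neighbours of any vertex can be found with at most $s$ queries**.

A vertex $p\in V$ and an integer $\theta$ split $(X,Y)$ into two cells:
$$X_1=\{x\in X:\delta(p,x)\le\theta\},\qquad Y_1=\{y\in Y:\delta(p,y)\le\theta+1\},$$
$$X_2=X\setminus X_1,\qquad Y_2=\{y\in Y:\delta(p,y)\ge\theta\}.$$
Call this a *good cut at $p$* if
$$|Y_1|,|Y_2|\le(1-\alpha)|Y|\qquad\text{and}\qquad|Y_1|^{1+\eta}+|Y_2|^{1+\eta}\le|Y|^{1+\eta}.$$

If only good cuts are used, the recursion has depth $O(\alpha^{-1}\log n)$, and the sizes at each depth sum to at most $n^{1+\eta}$. Hence
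$$\text{the sizes of all cells ever created sum to }\hat O(n).\tag{7}$$

The next lemma is a region-growing argument in the style of Seymour [S].

**Lemma 10.** Suppose that there is no good cut at $p$. Let $\mu_p$ be an integer median of $\delta(p,\cdot)$ on $Y$. Then each of the sets $\{y\in Y:\delta(p,y)<\mu_p-2k\}$ and $\{y\in Y:\delta(p,y)>\mu_p+2k\}$ has fewer than $\alpha|Y|$ elements.

*Proof.* Let $x_j$ be the fraction of $Y$ with $\delta(p,y)<\mu_p-2j$, so that $x_0\le1/2$. Suppose $x_k\ge\alpha$. Then some $j<k$ has $x_{j+1}\ge x_j^{1+\eta}$, since otherwise (6) gives $x_k<2^{-(1+\eta)^k}\le\alpha$.

Take $\theta=\mu_p-2j-2$. The two new cells have relative sizes $x_j\le1/2$ and $1-x_{j+1}\le1-\alpha$. Also
$$x_j^{1+\eta}+(1-x_{j+1})^{1+\eta}\le x_{j+1}+(1-x_{j+1})=1.$$
So the cut is good, a contradiction. The upper tail is symmetric, with $\theta=\mu_p+2j+1$. ∎

### 4.3 Local minima give good cuts

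Draw a multiset $Z$ of $\lceil2\alpha^{-2}\log n\rceil$ independent uniform elements of $Y$. Call $Z$ *representative* if, for every ball of $G$, the fractions of $Z$ and of $Y$ in the ball differ by at most $\alpha$. There are at most $n^2$ balls, so by Hoeffding's inequality $Z$ is representative with probability at least $1/2$.

Define
$$F(v)=\frac1{|Z|}\sum_{z\in Z}\delta(v,z).$$
Evaluating $F$ costs $\hat O(1)$ queries, and $|F(v)-F(w)|\le\delta(v,w)$. Call $v$ *stable* if $F(w)>F(v)-1$ for all $w\in B(v,r)$. Stable vertices are local versions of the medians used for binary search in graphs [EKS].

**Lemma 11.** If $|Y|\ge8\Delta^r$, $Z$ is representative and $v$ is stable, then there is a good cut at some vertex of $B(v,r)$.

*Proof.* We have $|B(v,r)|\le2\Delta^r\le|Y|/4$, so at least half of $Z$ lies outside $B(v,r)$. A shortest path from $v$ to any such sample passes through one of the at most $\Delta^r$ vertices at distance $r$ from $v$. Hence there is such a vertex $w$ for which
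$$\phi(z):=\delta(w,z)-\delta(v,z)$$
equals $-r$ on a fraction at least $\Delta^{-r}/2=10\alpha$ of $Z$.

By stability, the mean of $\phi$ on $Z$ exceeds $-1$. The function $\phi$ is integer-valued and at most $r$. So $\phi\ge-1$ on a fraction at least $1/(r+2)\ge10\alpha$ of $Z$.

Suppose that there is no good cut at $v$ or at $w$. Each of the four tails given by Lemma 10 is the intersection of $Y$ with a ball or with the complement of a ball. Each therefore contains less than a fraction $2\alpha$ of $Z$. Outside a fraction $8\alpha$ of $Z$, we thus have $|\phi-(\mu_w-\mu_v)|\le4k$.

This interval of length $8k$ must contain both $-r$ and a value at least $-1$. That is impossible, since $r-1=8k+1$. ∎

**The algorithm.** Fix a threshold $s_0\ge8\Delta^r$. While the largest cell $(X,Y)$ has size $s>s_0$, make the following *attempt*:

1. Draw $Z$ and find a stable vertex $v$.
2. Query all pairs in $B(v,r)\times Y$.
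3. If this reveals a good cut, apply it.

When all cells have size at most $s_0$, find the neighbours of every vertex with at most $ns_0$ further queries. The output is always correct.

Given the past, each attempt succeeds with probability at least $1/2$. So (7) gives
$$\mathbb E\sum_{\text{attempts}}s=\hat O(n).\tag{8}$$

Apart from finding $v$, an attempt costs $\hat O(s)$ queries. To find $v$, we use *descent steps*. A descent step at $v$ finds $B(v,r)$ by repeatedly finding neighbours, and evaluates $F$ on this ball. It then either certifies that $v$ is stable, or moves to some $w\in B(v,r)$ with $F(w)\le F(v)-1$. All cells have size at most $s$, so a descent step costs $\hat O(s)$ queries.

Since $0\le F\le D$, at most $D+1$ descent steps find a stable vertex. With $s_0=8\Delta^r$, equation (8) gives a total of $\hat O(nD)$ expected queries.

### 4.4 Faster local search

We now bound the cost independently of $D$. Put
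$$\lambda=\lceil n^{1/5}\rceil,\qquad s_0=\lambda,\qquad g=2\lceil\log_2n\rceil+2,\qquad\Lambda=4r\lambda(g+1).$$
Note that $s_0\ge8\Delta^r$ and $\Lambda=\hat O(\lambda)$.

First find a spanning tree $T$ by Lemma 9. Let $H$ be the graph consisting of $T$ and all edges found in descent steps. We keep $H$ from one attempt to the next. Distances in $T$ and $H$ are known without queries, and $\delta\le\delta_H\le\delta_T$.

For $0\le q\le\lambda$, fix a maximal set $M_q$ of vertices at pairwise $T$-distance more than $2q$. Every vertex is within $T$-distance $2q$ of $M_q$. The tree balls $B_T(u,q)$, for $u\in M_q$, are disjoint. Every tree ball of radius $q$ has at least $q+1$ vertices.

In an attempt on a cell of size $s>\lambda$, put $q=\lfloor\lambda^2/s\rfloor\le\lambda$ and run the following search. Values of $F$ are cached within the attempt. The search stops as soon as a descent step certifies stability.

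1. Evaluate $F$ at $s\lambda$ independent uniform vertices of $V$. Let the current vertex $v$ be one with the least value, and call this value $f_0$.
2. Make $2\Lambda$ descent steps.
3. Repeat the following *phase*.
   - **(a)** While some $u\in M_q$ has $\delta_H(v,u)\le\Lambda+2q$ and $F(u)<F(v)$, move to $u$. Call the resulting vertex the *anchor* of the phase.
   - **(b)** Make $2q+1$ descent steps.

Sampling before descending is Aldous's method for local search [A]. Every move decreases $F$, so the search terminates. Call a phase *complete* if all its $2q+1$ descent steps move.

Let $W=\{u:F(u)<f_0\}$. Ordering the vertices by $F$ gives
$$\mathbb E|W|\le\sum_{j=1}^n(1-j/n)^{s\lambda}\le\frac n{s\lambda}.\tag{9}$$
Throughout step 3 we have $F(v)\le f_0-2\Lambda$. Therefore
$$\text{every vertex at distance less than }2\Lambda\text{ from the current vertex lies in }W.\tag{10}$$

**Lemma 12.**

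1. In one search, step 3(a) evaluates $F$ at no more than $|W|/(q+1)$ vertices in total.
2. One search has at most $|W|/\lambda$ phases.
3. The whole algorithm has at most $2n/\lambda$ complete phases.

*Proof.* **Part 1.** We have $\Lambda+3q<2\Lambda$. By (10), every vertex $u\in M_q$ examined in step 3(a) has $B_T(u,q)\subseteq W$. These balls are disjoint, and each has at least $q+1$ vertices.

**An observation.** Consider a complete phase with anchor $x$, and let $H_0$ be the graph $H$ at the start of its step (b). Suppose $\delta_{H_0}(x,z)\le\Lambda$. Some $u\in M_q$ is within $T$-distance $2q$ of $z$. Since step (a) stopped at $x$, we have $F(u)\ge F(x)$, and so $F(z)\ge F(x)-2q$.

Step (b) lowers $F$ by at least $2q+1$. Hence the final vertex $y$ of the phase satisfies
$$\delta_{H_0}(x,y)>\Lambda,\tag{11}$$
and so does every later anchor $y$ of the same search.

**Part 2.** By (11), the anchors of one search are at pairwise $T$-distance more than $\Lambda$. Their tree balls of radius $\lambda$ are therefore disjoint. By (10), these balls lie in $W$.

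**Part 3.** We use the girth argument for greedy spanners [ADDJS]. Assign to each vertex $z$ a vertex $\bar z\in M_\lambda$ within $T$-distance $2\lambda$. Build an auxiliary graph $\Gamma$ on $M_\lambda$ as follows. For each complete phase of the algorithm, with anchor $x$ and final vertex $y$, add the edge $\bar x\bar y$.

The descent steps of this phase put an $x$–$y$ walk of length at most $r(2q+1)\le3r\lambda$ into $H$. From then on,
$$\delta_H(\bar x,\bar y)\le3r\lambda+4\lambda\le4r\lambda.$$

Suppose that $\bar x$ and $\bar y$ were within distance $g$ in $\Gamma$ before this phase. Then $\delta_{H_0}(x,y)\le4\lambda+4r\lambda g\le\Lambda$, contrary to (11). So $\Gamma$ is a simple graph of girth more than $g$.

A graph on $N$ vertices with more than $2N$ edges has a subgraph of minimum degree at least 3, and hence a cycle of length at most $2\log_2N+2$. Thus $\Gamma$ has at most $2|M_\lambda|\le2n/\lambda$ edges. ∎

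**Proof of Theorem 2.** Consider an attempt on a cell of size $s>\lambda$, conditioned on the past. Steps 1 and 2 of the search cost $\hat O(s\lambda)$ queries. So do the descent steps of the last, incomplete phase.

By Lemma 12(1), inequality (9), and $n\le\lambda^5$, the expected number of evaluations in step 3(a) is at most
$$\frac n{s\lambda}\cdot\frac s{\lambda^2}\le\lambda^2\le s\lambda.$$

It remains to count the descent steps of complete phases. There are two cases.

- If $s>\lambda^2$, then $q=0$ and each phase makes one descent step. By Lemma 12(2) and (9), the expected number of phases is at most $n/(s\lambda^2)\le\lambda$. Their expected cost is $\hat O(s\lambda)$.
- If $s\le\lambda^2$, the descent steps of one phase cost $\hat O((2q+1)s)=\hat O(\lambda^2)$. By Lemma 12(3), all such complete phases in the whole algorithm cost $\hat O(n\lambda)$ together.

Thus each attempt has expected cost $\hat O(s\lambda)$, apart from one global charge of $\hat O(n\lambda)$. By (8), all attempts together cost $\hat O(n\lambda)$ in expectation. The spanning tree costs $\hat O(n)$, and the final stage costs at most $n\lambda$. The total is $\hat O(n^{6/5})$.

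Finally, $n$ queries give the eccentricity $e$ of one vertex, and $e\le D\le2e$. If $e\le n^{1/5}$, use the plain descent of Section 4.3. Otherwise use the search above. The expected cost is $\hat O(n\min\{D,n^{1/5}\})$. ∎

## References

- [A] D. Aldous. Minimization algorithms and random walk on the $d$-cube. *Annals of Probability*, 1983.
- [ADDJS] I. Althöfer, G. Das, D. Dobkin, D. Joseph, J. Soares. On sparse spanners of weighted graphs. *Discrete & Computational Geometry*, 1993.
- [BaG] P. Bastide, C. Groenland. Optimal distance query reconstruction for graphs without long induced cycles. arXiv:2306.05979.
- [BF] B. Bollobás, W. Fernandez de la Vega. The diameter of random regular graphs. *Combinatorica*, 1982.
- [BuG] A. Buraczewski, P. Gawrychowski. Better bounds for graph reconstruction. arXiv:2611.12619, 2026.
- [EKS] E. Emamjomeh-Zadeh, D. Kempe, V. Singhal. Deterministic and probabilistic binary search in graphs. *STOC*, 2016.
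- [KMZ] S. Kannan, C. Mathieu, H. Zhou. Graph reconstruction and verification. *ACM Transactions on Algorithms*, 2018.
- [MZ] C. Mathieu, H. Zhou. A simple algorithm for graph reconstruction. *ESA*, 2021; *Random Structures & Algorithms*, 2023. arXiv:2112.04549.
- [S] P. Seymour. Packing directed circuits fractionally. *Combinatorica*, 1995.
- [W] N. Wormald. Models of random regular graphs. *Surveys in Combinatorics*, 1999.
- [WH] Z. Wang, J. Honorio. Reconstructing a bounded-degree directed tree using path queries. arXiv:1606.05183.
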